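\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\MV}{MV}

\title{Toric hypersurfaces of small canonical volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal volume of a smooth projective $n$-fold of general type is expected to lie between roughly $2^{-2^{n}}$ and $2^{-2^{n/2}}$. We construct examples of volume less than $2^{-2^{0.583n}}$ for all large $n$, as well as terminal Calabi--Yau varieties with an ample Weil divisor of equally small volume. The examples are birational to nondegenerate hypersurfaces in a torus. We also prove that, in large dimension, no such hypersurface of general type has volume less than $2^{-2^{0.636n}}$.
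\end{abstract}

\maketitle

\section{Introduction}

The \textit{volume} of a smooth projective $n$-fold $X$ is $\vol(X) \coloneqq \limsup_{\ell} n!\,h^0(X,\ell K_X)/\ell^n$, and $X$ is of \textit{general type} if this number is positive. By work of Hacon--M\textsuperscript{c}Kernan, Takayama, and Tsuji \cite{HM,Takayama,Tsuji}, the volumes of smooth $n$-folds of general type have a positive infimum $v_n$. It is classical that $v_1 = 2$ and $v_2 = 1$, and Bie, Du, and Yu recently showed that $v_3 = 1/420$ \cite{BDY}. How quickly $v_n$ tends to zero is a basic open problem of explicit birational geometry.

Ballico, Pignatelli, and Tasin found examples of volume about $n^{-n}$ \cite{BPT}. Esser, Totaro, and Wang then used Sylvester's sequence to prove that $v_n < 2^{-2^{n/2}}$ for $n \geq 3$ \cite[Theorem 1.1]{ETW}. Much smaller volumes, crudely $2^{-2^n}$, occur if one allows klt pairs with standard coefficients \cite{Kollar} or klt varieties \cite{TW}, and these are conjecturally close to optimal. Accordingly, \cite[Section 1]{ETW} predicts that $v_n$ lies somewhere between these two scales and leaves open where. The same question is raised there for ample Weil divisors on terminal Calabi--Yau varieties.

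Our first result shows that $2^{-2^{n/2}}$ is not the correct scale for either question. Throughout the paper,
$$\mu \coloneqq 1 + 2\cos(2\pi/7) = 2.2469\ldots$$
denotes the largest root of $\mu^3 - 2\mu^2 - \mu + 1 = 0$.

\begin{theorem}[Theorems \ref{gentype} and \ref{terminalcy}]
\label{introexamples}
There is a constant $C$ such that, for every sufficiently large $n$, there exist
\begin{enumerate}
\item a smooth complex projective $n$-fold $X$ of general type with $p_g(X) > 0$ and
$$\vol(X) \leq 2^{-\mu^{n/2}/n^C};$$
\item a terminal projective $n$-fold $Y$ with $K_Y \sim 0$, together with an ample Weil divisor on $Y$ whose volume satisfies the same bound.
\end{enumerate}
\end{theorem}

These varieties are birational to hypersurfaces in a torus that are nondegenerate with respect to their Newton polytopes. The same holds for general weighted projective hypersurfaces, such as those in \cite{BPT,ETW}. Our second result shows that no variety in this class comes near the scale $2^{-2^n}$.

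\begin{theorem}[Theorem \ref{lowerbound}]
\label{introlower}
There is a constant $C$ with the following property. If a smooth projective variety $X$ of general type and dimension $n \geq 2$ is birational to a nondegenerate toric hypersurface, then
$$\vol(X) \geq 2^{-C n^2 (\log n)(1+\sqrt{2})^{n/2}}.$$
\end{theorem}

Thus, if $2^{-2^{c_n n}}$ is the infimum of the volumes in this class, the limit points of the sequence $c_n$ lie between
$$\tfrac12 \log_2 \mu = 0.5839\ldots \quad \text{and} \quad \tfrac12 \log_2(1+\sqrt2) = 0.6357\ldots.$$
We do not determine the exact rate. Moreover, Theorem \ref{introlower} concerns only toric hypersurfaces, so the asymptotics of $v_n$ itself remain open.

The examples come from a system of weights for which the general Calabi--Yau hypersurface has no crepant exceptional divisors. We begin with a few repeated copies of Sylvester's sequence, a device taken from \cite{ETW}, but use only $O(\log n)$ variables in this way. The remaining weights are produced by successive small perturbations in the directions of linear relations among points on a parabola. Because those points are in convex position, there are enough monomials to rule out new crepant divisors at every stage. No quasismoothness is required. The lower bound uses simultaneous Diophantine approximation, in the spirit of the work of Hensley and Lagarias--Ziegler on lattice polytopes \cite{Hensley,LZ}; the additional step is to play two approximations of different quality against each other.

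Section \ref{background} recalls Batyrev's description of the minimal models of toric hypersurfaces. We construct the weights in Section \ref{weightsection} and prove the lower bound in Section \ref{lowersection}. Section \ref{applications} deduces Theorem \ref{introexamples} and its consequences for pluricanonical maps and Noether-type inequalities.

\section{Notation and Background}
\label{background}

All varieties are over $\C$, and logarithms are to base $2$. The constants implicit in $O(\cdot)$ are absolute.

\subsection{Toric hypersurfaces and the Fine interior}

Let $M \cong \Z^{n+1}$ be a lattice with dual $M^{\vee}$, and let $P \subset M_{\R}$ be a lattice polytope of dimension $n+1$. A Laurent polynomial with Newton polytope $P$ is \textit{nondegenerate} if its truncation to each face of $P$, including $P$ itself, defines a smooth (possibly empty) subscheme of the torus. This holds for general coefficients. We call the zero set $Z \subset (\C^*)^{n+1}$ a \textit{nondegenerate toric hypersurface}. The birational invariants of $Z$ are by definition those of a smooth projective model. For instance, $p_g(Z)$ is the number of interior lattice points of $P$ \cite{Khovanskii}. A hypersurface whose Newton polytope has smaller dimension is ruled, so we lose nothing by ignoring it.

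For $\nu \in M^{\vee}$, write $\ord_P(\nu) \coloneqq \min_{u \in P} u \cdot \nu$. The \textit{Fine interior} of $P$ (see \cite[Appendix to Section 4]{Reid}) is
\begin{equation}
\label{fine}
F(P) \coloneqq \{z \in M_{\R} : z \cdot \nu \geq \ord_P(\nu) + 1 \text{ for all nonzero } \nu \in M^{\vee}\}.
\end{equation}
Its \textit{support} $S(P)$ is the set of $\nu$ for which equality holds in \eqref{fine} at some point of $F(P)$. Such vectors are primitive. We'll rely on the following theorem of Batyrev, which builds on work of Ishii \cite{Ishii}.

\begin{theorem}[{\cite{Batyrev}}]
\label{batyrev}
Let $Z$ be a nondegenerate toric hypersurface with Newton polytope $P$. If $F(P)$ is empty, then $\kappa(Z) = -\infty$. Otherwise, the following hold.
\begin{enumerate}
\item The set $S(P)$ is finite, and $F(P)$ is the rational polytope defined by the inequalities \eqref{fine} with $\nu \in S(P)$.
\item There is a projective $\Q$-factorial terminal toric variety $V$, with rays generated by the elements of $S(P)$, in which the closure $\overline{Z}$ of $Z$ is terminal. The divisor $K_V + \overline{Z}$ is nef with polytope $F(P)$, and it restricts to $K_{\overline{Z}}$.
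\item $\kappa(Z) = \min\{\dim F(P), n\}$.
\end{enumerate}
\end{theorem}

Let $\MV$ denote the mixed volume, normalized to be $1$ on $n+1$ copies of a unimodular simplex. It is monotone, translation invariant, and integral on lattice polytopes. On a smooth toric variety dominating both $V$ and the toric variety of $P$, the closure of $Z$ is a nef divisor with polytope $P$. The projection formula therefore gives
\begin{equation}
\label{volumeformula}
\vol(Z) = K_{\overline{Z}}^n = \MV(F(P),\ldots,F(P),P).
\end{equation}

\subsection{Weights and monomials}

Let $I$ be a finite set indexing a collection of variables. We write $e_i$ for the standard basis vectors of $\Z^I$ and $\one$ for their sum. A \textit{monomial} is a vector $u \in \Z_{\geq 0}^I$, and it \textit{omits} the index $i$ if $u_i = 0$. Given a vector $x \in \R_{>0}^I$ of weights, the \textit{weight} of $u$ is $\wt(u) \coloneqq u \cdot x$.

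\textit{Sylvester's sequence} is given by $s_0 = 2$ and $s_{k+1} = s_k(s_k-1)+1$. We need only the standard facts
\begin{equation}
\label{sylvester}
s_k - 1 = s_0 \cdots s_{k-1}, \qquad \sum_{i<k} \frac{1}{s_i} = 1 - \frac{1}{s_k-1}, \qquad 2^{2^{k-1}} < s_k \leq 2^{2^k}.
\end{equation}

\section{Weights without Crepant Divisors}
\label{weightsection}

In this section, we'll prove the arithmetic statement behind Theorem \ref{introexamples}. Property (3) below says, in effect, that the coordinate hyperplanes are the only toric divisors of log discrepancy at most $1$ with respect to a general hypersurface of weight $1$.

\begin{theorem}
\label{weights}
Let $N$ be sufficiently large. There exist a set $I$ of size $N$, a positive integer $d$, positive weights $x \in \frac1d\Z^I$ with sum $1$, and a real number $h \geq \mu^{N/2 - O(\log N)}$ with the following properties.
\begin{enumerate}
\item There are distinct $i_1,i_2 \in I$ with $x_{i_2} = 1/d$ and $x_{i_1} + x_{i_2} \leq 2^{-h}$. Moreover, $\prod_{i \in I} x_i \geq 2^{-7h}$.
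\item Every index is omitted by some monomial of weight $1$.
\item Suppose that $t \in \Z$ and $\nu \in \Z^I$ satisfy $t + \one \cdot \nu \leq 1$, and that $t + u \cdot \nu \geq 0$ for every monomial $u$ of weight $1$. Then $\nu = v - t_0 x$, where $t_0 \in d\Z$ and $v$ is either zero or a standard basis vector.
\end{enumerate}
\end{theorem}

\subsection{Definition of the weights}

Set $r \coloneqq \lceil \log N \rceil + 1$ and $R \coloneqq r+4$. Choose $a \in \{\lceil 3 \log N \rceil, \lceil 3 \log N \rceil + 1\}$ and an integer $m$ so that
$$N = 3a + 2R + (r+1) + (2m+3).$$
Thus $m = N/2 - O(\log N)$. Put
$$\sigma \coloneqq s_a - 1, \qquad H \coloneqq 3R\sigma, \qquad K \coloneqq 2^{N^2}.$$
By \eqref{sylvester}, we have $K^{10} \leq H \leq 2^{5N^3}$ for large $N$. Starting from $H_1 = H_2 = H_3 = H$, for $j = 1,\ldots,m$ we choose primes $p_j,q_j$ and define $H_{2j+2}, H_{2j+3}$ by
\begin{equation}
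\label{primes}
\begin{aligned}
\frac{H_{2j}}{2K} &\leq p_j \leq \frac{H_{2j}}{K}, &\qquad H_{2j+2} &\coloneqq p_j H_{2j+1},\\
\frac{H_{2j-1}}{2K} &\leq q_j \leq \frac{H_{2j-1}}{K}, &\qquad H_{2j+3} &\coloneqq q_j H_{2j+2}.
\end{aligned}
\end{equation}
These primes exist by Bertrand's postulate, and all of them exceed $K$. Write $D_j \coloneqq H_{2j+3}$, so that $D_0 = H$ and $D_j = p_jq_jD_{j-1}$. Let $d \coloneqq D_m$.

The set $I$ consists of three kinds of indices, with initial weights $x^0$ as follows.
\begin{itemize}
\item There are $3a + 2R$ \textit{base} indices: three of weight $1/(3s_k)$ for each $0 \leq k < a$, and $2R$ of weight $1/H$.
\item There are $r+1$ \textit{auxiliary} indices, each of weight $1/H$.
\item There are $2m+3$ \textit{main} indices, called $1,\ldots,2m+3$. The first three have weight $1/H$, and the others have weight $0$.
\end{itemize}
The auxiliary and main indices together form the \textit{core}. The core has total weight $R/H = 1/(3\sigma)$, and $\one \cdot x^0 = 1$ by \eqref{sylvester}. Assign distinct \textit{labels} $\lambda_i \in \{0,1\}^r$ to the core indices, giving the auxiliary indices the zero vector and the $r$ unit vectors.

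Next, place the main indices at the distinct points
$$\xi_{2j-1} \coloneqq 2(-3)^j, \qquad \xi_{2j} \coloneqq (-3)^j$$
of the real line. We define vectors $c_4,\ldots,c_{2m+3} \in \Z^I$ supported on the core. Their nonzero main coordinates are given by the following table, for $1 \leq j \leq m$:
\begin{equation}
\label{table}
\begin{array}{c|ccccc}
i & 2j-1 & 2j & 2j+1 & 2j+2 & 2j+3\\ \hline
\xi_i/(-3)^j & 2 & 1 & -6 & -3 & 18\\ \hline
c_{2j+2} & 21 & -30 & -5 & 14 & 0\\
c_{2j+3} & 0 & -18 & -17 & 34 & 1
\end{array}
\end{equation}
The last two rows are multiples of third divided differences. That is, the sum of $(c_k)_i\,\varphi(\xi_i)$ over the main indices $i$ is zero for every polynomial $\varphi$ of degree at most $2$. The auxiliary coordinates of $c_k$ are the unique integers for which
\begin{equation}
\label{labels}
\one \cdot c_k = 0 \quad \text{and} \quad \sum_{i \in \text{core}} (c_k)_i\, \lambda_i = 0.
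\end{equation}
Every coordinate of $c_k$ has absolute value at most $35r$. Finally, define
\begin{equation}
\label{defx}
x \coloneqq x^0 + \sum_{k=4}^{2m+3} \frac{c_k}{H_k}.
\end{equation}
From now on, weights are taken with respect to $x$. We have $x \in \frac1d \Z^I$. The base weights and the total weight of the core are the same as for $x^0$, so $\one \cdot x = 1$. Since $H_{k+1} \geq KH_k$ for $k \geq 3$, each core weight is dominated by its first nonzero term in \eqref{defx}. Hence
\begin{equation}
\label{sizes}
\frac{1}{2H_i} \leq x_i \leq \frac{15}{H_i} \ \text{ for main } i, \qquad x_i \geq \frac{1}{2H} \ \text{ for all other } i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{weights}(1)]
Let $h_i \coloneqq \log(H_i/2K)$. This sequence is nondecreasing, $h_1 \geq 1$, and \eqref{primes} gives
$$h_{2j+2} \geq h_{2j+1} + h_{2j}, \qquad h_{2j+3} \geq h_{2j+2} + h_{2j-1}.$$
Because $(\mu-1)\mu^2 = \mu^2 + (\mu - 1)$, induction shows that $h_{2j} \geq \mu^{j-2}$ and $h_{2j+1} \geq (\mu-1)\mu^{j-2}$. We take $h \coloneqq h_{2m+2} \geq \mu^{m-1}$, together with $i_1 = 2m+2$ and $i_2 = 2m+3$. Then $x_{i_2} = 1/d$ and $x_{i_1} + x_{i_2} \leq 30/H_{2m+2} \leq 2^{-h}$.

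Since $h_{2j+2} \geq 2h_{2j}$ and $h_{2j-1} \leq h_{2j}$, we have $h_1 + \cdots + h_{2m+2} \leq 4h$. Also, $h_{2m+3} \leq 2h+1$ by \eqref{primes}. It follows from \eqref{sizes} that $\sum_{i} \log(1/x_i) \leq 6h + O(N^4) \leq 7h$.
\end{proof}

\subsection{A supply of monomials}

For $0 \leq j \leq m$, let $V_j \subset \R^I$ be the span of the $c_k$ with $k > 2j+3$. Thus $V_0 \supset \cdots \supset V_m = 0$. Fix an index $\iota \in I$, and let $\cM_j$ be the semigroup of monomials which omit $\iota$ and are orthogonal to $V_j$. Then $\cM_0 \subset \cdots \subset \cM_m$, and the weights of elements of $\cM_j$ lie in $\frac{1}{D_j}\Z$. When $j \geq 1$ is fixed and $u \in \Z^I$, we write
$$A(u) \coloneqq u \cdot c_{2j+2}, \qquad B(u) \coloneqq u \cdot c_{2j+3}, \qquad \gamma(u) \coloneqq q_jA(u) + B(u).$$
By \eqref{defx},
\begin{equation}
\label{congruence}
\wt(u) \in \frac{\gamma(u)}{D_j} + \frac{1}{D_{j-1}}\Z \qquad \text{for } u \in \cM_j.
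\end{equation}
The point of the next lemma is that it holds no matter which index is omitted.

\begin{lemma}
\label{supply}
Let $\iota \in I$ and $1 \leq j \leq m$. The elements of $\cM_j$ of weight at most $1/(4m)$ include
\begin{enumerate}
\item[(a)] for each sign, a monomial $u$ with $\gamma(u) = 0$ and $A(u) = \pm 378$;
\item[(b)] for each integer $k$ with $|k| \leq p_jq_j$, a monomial $u$ with $\gamma(u) = 378k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For main indices $i \geq 2j-1$, let $\eta_i \coloneqq \xi_i/(-3)^j$. These are the distinct integers $2,1,-6,-3,18,9,\ldots$. They have size $2^{O(N)}$, and $|\eta_i| \geq 9$ for $i \geq 2j+3$. For a polynomial $\varphi \in \Z[T]$ of degree at most $2$, let $[\varphi]_l \in \Z^I$ be the vector with entries $\varphi(\eta_i)$ at the main indices $i \geq l$ and zeros elsewhere. Then $[\varphi]_{2j+1}$, $e_{2j-1}$, and $e_{2j}$ are orthogonal to $V_j$, while $[\varphi]_{2j-1}$ is orthogonal to $V_{j-1}$.

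We first claim that, for any $(\alpha,\beta) \in \Z^2$, there is a monomial $f_{\alpha,\beta} \in \cM_j$ with
\begin{equation}
\label{spanning}
(A,B)(f_{\alpha,\beta}) = 378(\alpha,\beta), \qquad \wt(f_{\alpha,\beta}) \leq 2^{O(N)}\,\frac{|\alpha|+|\beta|}{H_{2j-1}}.
\end{equation}
If $\iota \notin \{2j-1,2j\}$, consider the vectors $e_{2j-1}$ and $e_{2j}$, on which $(A,B)$ takes the values $(21,0)$ and $(-30,-18)$. Otherwise, consider $[1]_{2j+1}$ and $[T]_{2j+1}$, on which it takes the values $(9,18)$ and $(-12,18)$. In either case, the two vectors vanish at $\iota$ and the determinant is $\pm 378$. So some integer combination of them has the required values of $A$ and $B$, and has entries of size at most $2^{O(N)}(|\alpha|+|\beta|)$.

To make these entries nonnegative, let $\Phi \coloneqq [(T-\eta_\iota)^2]_{2j-1}$ if $\iota$ is a main index which is at least $2j-1$, and let $\Phi \coloneqq [1]_{2j-1}$ otherwise. Then $\Phi \in \cM_{j-1}$, so $A(\Phi) = B(\Phi) = 0$. Moreover, $\Phi_i \geq 1$ for every main index $i \geq 2j-1$ other than $\iota$. Adding a suitable multiple of $\Phi$ and applying \eqref{sizes} proves \eqref{spanning}.

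Part (a) follows by taking $(\alpha,\beta) = \pm(1,-q_j)$, because $2^{O(N)}q_j/H_{2j-1} \leq 2^{O(N)}/K \leq 1/(4m)$.

For part (b), choose monomials $g_-,g_+ \in \cM_j$ according to the following table:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
 & \text{omitted index} & \text{monomial} & \text{value of } A\\ \hline
g_- & \iota \neq 2j & e_{2j} & -30\\
 & \iota = 2j & [(T+3)^2]_{2j+1} & -45\\ \hline
g_+ & \iota \text{ main, } \iota \geq 2j+3 & [(T-\eta_\iota)^2]_{2j+1} & 9\eta_\iota^2 + 24\eta_\iota - 54 > 0\\
 & \iota = 2j+2 & [(T+3)(T+6)]_{2j+1} & 0\\
 & \text{any other } \iota & [(T+6)^2]_{2j+1} & 126
\end{array}
$$
The fourth vector is nonnegative because no $\eta_i$ lies strictly between $-6$ and $-3$. We claim that in all cases
\begin{equation}
\label{efficient}
0 < \pm\gamma(g_\pm) \leq 2^{O(N)}q_j, \qquad \wt(g_\pm) \leq 2^{O(N)}\,\frac{|\gamma(g_\pm)|}{q_jH_{2j}}.
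\end{equation}
Indeed, all entries of these monomials have size $2^{O(N)}$, so $|B| \leq q_j/2$. When $A \neq 0$, it follows that $\gamma$ has the sign of $A$ and that $|\gamma| \geq q_j/2$; the weight is at most $2^{O(N)}/H_{2j}$ by \eqref{sizes}. In the remaining case, $\gamma = B = 504$ and the monomial is supported on indices $i \geq 2j+3$. Its weight is then at most $2^{O(N)}/H_{2j+3}$, and $H_{2j+3} \geq q_jH_{2j}$. This proves \eqref{efficient}.

Now let $\pm$ be the sign of $k$, and write $|k| = k_1|\gamma(g_\pm)| + k_2$ with $0 \leq k_2 < |\gamma(g_\pm)|$. The monomial $u \coloneqq 378k_1g_\pm + f_{0,\pm k_2}$ has $\gamma(u) = 378k$. By \eqref{spanning} and \eqref{efficient},
\[
\wt(u) \leq 2^{O(N)}\left(\frac{p_j}{H_{2j}} + \frac{q_j}{H_{2j-1}}\right) \leq \frac{2^{O(N)}}{K} \leq \frac{1}{4m}. \qedhere
\]
\end{proof}

\begin{lemma}
\label{padding}
Let $\iota \in I$ and $0 \leq j \leq m$. Every $y \in \frac{1}{D_j}\Z$ with $y \geq j/(4m)$ is the weight of an element of $\cM_j$.
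\end{lemma}

\begin{proof}
For $j = 0$, use a multiple of $e_i$, where $i \neq \iota$ is a base index of weight $1/H$. For $j \geq 1$, note that $p_jq_j$ is prime to $378$, so there is an integer $0 \leq k < p_jq_j$ with $378k \equiv D_jy \pmod{p_jq_j}$. Let $u$ be the monomial given by Lemma \ref{supply}(b). By \eqref{congruence}, the number $y - \wt(u)$ lies in $\frac{1}{D_{j-1}}\Z$. It is at least $(j-1)/(4m)$, so we conclude by induction.
\end{proof}

Taking $j = m$ and $y = 1$ proves Theorem \ref{weights}(2).

\subsection{Valuations of small log discrepancy}

\begin{proof}[Proof of Theorem \ref{weights}(3)]
We'll determine $\nu$ first on the base, then modulo $V_0$, and then modulo each $V_j$ in turn.

\textbf{Step 1}: Write $t = 3\tau + \rho$ with $\rho \in \{0,1,2\}$. Each base variable has a power of weight $1$, and so does the product of the core variables. Therefore
\begin{equation}
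\label{floors}
-\nu_i \leq \lfloor tx_i \rfloor = \lfloor 3\tau x_i \rfloor \ \text{ for base } i, \qquad -\sum_{i \in \text{core}} \nu_i \leq \lfloor \tau/\sigma \rfloor.
\end{equation}
Divide $I$ into three groups of total weight $1/3$. Each group contains one index of weight $1/(3s_k)$ for every $k < a$. In addition, the first two groups contain $R$ base indices of weight $1/H$ each, and the third contains the core. By \eqref{floors}, the sum of $-\nu_i$ over any group is at most $\tau$. For the first two groups, equality is possible only if $H$ divides $3\tau$. The hypothesis $t + \one \cdot \nu \leq 1$ forces equality for at least one of these two groups. Hence $t_0 \coloneqq 3\tau$ is a multiple of $H$, and the same hypothesis shows that $\rho \leq 1$.

Set $w \coloneqq t_0x + \nu$. By \eqref{floors}, the base coordinates of $w$ and the sum of its core coordinates are nonnegative integers. They add up to at most $1$. Furthermore,
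\begin{equation}
\label{relaxed}
u \cdot w \geq -1 \quad \text{for every monomial } u \text{ of weight } 1.
\end{equation}

\textbf{Step 2}: We show that $w \in v + V_0$, where $v$ is zero or a standard basis vector.

Let $\Gamma$ be the cone of nonnegative real vectors supported on the core and orthogonal to $V_0$. By Cramer's rule, $\Gamma$ is generated by integer vectors $u$ with entries at most $(2m)!\,(35r)^{2m} \leq K$. The weight of such a $u$ lies in $\frac1H\Z$ and is at most $KR/H \leq 1/2$. There is a base index $i$ of weight $1/H$ with $w_i = 0$, and adding a multiple of $e_i$ to $2u$ gives a monomial of weight $1$. So $2u \cdot w \geq -1$ by \eqref{relaxed}. But $u \cdot w = t_0\wt(u) + u \cdot \nu$ is an integer, and thus $u \cdot w \geq 0$.

The dual cone of $\Gamma$ is the sum of $V_0$ and the nonnegative orthant. Hence $w \in v + V_0$ for some $v \in \R^I_{\geq 0}$. This vector has the same base coordinates as $w$ and, by \eqref{labels}, the same sum over the core. If that sum is $0$, we are done. If it is $1$, then $v$ vanishes on the base, and
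$$\sum_{i \in \text{core}} v_i\lambda_i = \sum_{i \in \text{core}} w_i\lambda_i$$
is a convex combination of labels. Each coordinate of this point has the form $u \cdot w$ for an integer vector $u$ orthogonal to $V_0$, so it is an integer. The point is therefore a vertex of the cube $[0,1]^r$. As the labels are distinct vertices of the cube, $v$ is a standard basis vector.

\textbf{Step 3}: Choose $\iota$ so that $v \in \{0,e_\iota\}$, and use this index to define the semigroups $\cM_j$. We prove by induction that
$$w \in v + V_j \quad \text{and} \quad D_j \mid t_0.$$
We have shown this for $j = 0$, and the case $j = m$ is the theorem. Assume that it holds for $j-1$, and write $w \in v + \theta c_{2j+2} + \theta'c_{2j+3} + V_j$ with $\theta,\theta' \in \R$. Then
\begin{equation}
\label{pairing}
u \cdot w = A(u)(\theta - q_j\theta') + \gamma(u)\theta' \qquad \text{for } u \in \cM_j.
\end{equation}

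Suppose that $u \in \cM_j$ has weight at most $1/4$ and that $p_jq_j$ divides $\gamma(u)$. We claim that $u \cdot w \geq 0$. By \eqref{congruence}, $\wt(u)$ lies in $\frac{1}{D_{j-1}}\Z$, so $u \cdot w$ is an integer. Lemma \ref{padding} provides $u' \in \cM_{j-1}$ of weight $1 - 2\wt(u)$, and $u' \cdot w = 0$ by the inductive hypothesis. Applying \eqref{relaxed} to $2u+u'$ proves the claim.

The claim, applied to the two monomials of Lemma \ref{supply}(a), gives $\theta = q_j\theta'$. Applied to those of Lemma \ref{supply}(b) with $k = \pm p_jq_j$, it then gives $\theta' = 0$. Thus $w \in v + V_j$. Finally, take $u \in \cM_j$ with $\gamma(u) = 378$. By \eqref{pairing}, $u \cdot w = 0$, so $t_0\wt(u)$ is an integer. By \eqref{congruence}, $p_jq_j$ divides $378\,t_0/D_{j-1}$. Hence $D_j$ divides $t_0$.
\end{proof}

\begin{remark}
The order of the two primes in \eqref{primes} matters. If $q_j$ were introduced before $p_j$, the numbers $h_i$ would grow like powers of $1.4655\ldots$, the real root of $z^3 = z^2+1$, rather than powers of $\sqrt{\mu} = 1.4989\ldots$. The faster order is made possible by the monomial $[(T+3)(T+6)]_{2j+1}$. That monomial exists because no later point $\xi_i$ lies between $\xi_{2j+1}$ and $\xi_{2j+2}$.
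\end{remark}

\section{A Lower Bound for the Volume}
\label{lowersection}

We now turn to an arbitrary Newton polytope. The notation of Section \ref{weightsection} is not used here.

\begin{theorem}
\label{lowerbound}
Every nondegenerate toric hypersurface $Z$ of general type and dimension $n \geq 2$ satisfies
$$\log(1/\vol(Z)) \leq O\big(n^2(\log n)(1+\sqrt2)^{n/2}\big).$$
\end{theorem}

The first step is to extract a system of weights from the Fine interior.

\begin{lemma}
\label{reduction}
For $Z$ as in Theorem \ref{lowerbound}, there are positive real numbers $x_1,\ldots,x_N,\varepsilon$ with $N \leq n+2$ such that
$$x_1 + \cdots + x_N = 1 - \varepsilon \quad \text{and} \quad \vol(Z) \geq (\varepsilon/2)^n.$$
If $\varepsilon \leq 1/4$, they also have the following property. Let $t$ be an integer with $12N \leq t < 1/(2\varepsilon)$, and let $w \in tx + \Z^N$ satisfy $|w_i| \leq 1/(4N)$ for all $i$. Then $w_i \leq -x_i$ for at least two indices $i$.
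\end{lemma}

\begin{proof}
Let $P$ be the Newton polytope, let $F \coloneqq F(P)$, and let $P_0$ be the intersection of $P$ with the affine span of $F$. By Theorem \ref{batyrev}, $\dim F \geq n$. If $\dim F = n+1$, then $P_0 = P$. If $\dim F = n$, then equality holds in \eqref{fine} on all of $F$ for two opposite vectors $\pm\nu \in S(P)$. In that case $P$ has width $2$ with respect to $\nu$, and $P_0$ is its middle slice. Either way, $2P_0$ is a lattice polytope of the same dimension as $F$.

Let $\lambda > 0$ be the largest number for which $F$ contains a translate of $\lambda P_0$. By \eqref{volumeformula},
$$\vol(Z) \geq \lambda^n\MV(P_0,\ldots,P_0,P) \geq (\lambda/2)^n.$$
The number $\lambda$ is the optimal value of the linear program in $(z,\lambda)$ with constraints
$$z \cdot \nu + \lambda\ord_{P_0}(\nu) \geq \ord_P(\nu) + 1 \qquad (\nu \in S(P)).$$
A basic optimal solution of the dual program consists of vectors $\nu_1,\ldots,\nu_N \in S(P)$ and numbers $y_i > 0$ such that the vectors $(\nu_i,\ord_{P_0}(\nu_i))$ are linearly independent and
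$$\sum y_i\nu_i = 0, \qquad -\sum y_i\ord_{P_0}(\nu_i) = 1, \qquad \lambda = W - \sum y_i,$$
where $W \coloneqq -\sum y_i\ord_P(\nu_i)$. In particular, $N \leq n+2$, and the $\nu_i$ satisfy only one linear relation up to scaling. Since $P_0 \subset P$, we have $W \geq 1$. Set $x_i \coloneqq y_i/W$ and $\varepsilon \coloneqq \lambda/W \leq \lambda$. This proves the first assertion.

The affine functions $f_i(z) \coloneqq z \cdot \nu_i - \ord_P(\nu_i)$ are integral on the lattice, nonnegative on $P$, and at least $1$ on $F$. They satisfy $\sum x_if_i = 1$. Applying \eqref{fine} to $-\nu_i$ shows that $\max_P f_i \geq 2$, so $x_i \leq 1/2$. Call $i$ \textit{exceptional} if $f_i$ is identically $1$ on $F$. There is at most one such index: two of them would give opposite vectors $(\nu_i,\ord_{P_0}(\nu_i))$.

Now suppose that $\varepsilon \leq 1/4$ and that $t,w$ violate the second assertion. Write $w = tx - k$ with $k \in \Z^N$. Then every $k_i$ is nonnegative, and $k_i \geq 1$ whenever $w_i < 0$. If there is an index with $w_i \leq -x_i$, decrease that $k_i$ by one. After this change,
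\begin{equation}
\label{badvector}
0 \leq k_i < (t+1)x_i \ \text{ for all } i, \qquad t - \sum k_i \leq t\varepsilon + \tfrac14 + 1 < 2.
\end{equation}
The non-exceptional weights add up to at least $1/4$. So one of them has $tx_i \geq 3$, and hence $k_i > 0$. Consequently, the function $f \coloneqq \sum k_if_i$ exceeds $\sum k_i$ somewhere on $F$. On the other hand, $f < t+1$ on $P$ by \eqref{badvector}, so $\max_P f \leq t$.

If $f$ is nonconstant, then $f \leq t-1$ on $F$ by \eqref{fine}. This gives $\sum k_i \leq t-2$, contradicting \eqref{badvector}. If $f$ is constant, its value is an integer $c$ with $0 < c \leq t$, and $k = cx$. Then $c\varepsilon = c - \sum k_i$ is a positive integer, contradicting $t\varepsilon < 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerbound}]
Take $x$ and $\varepsilon$ from Lemma \ref{reduction}. We may assume that $\varepsilon \leq 1/4$ and that $x_1 \geq \cdots \geq x_N$. Define a nondecreasing sequence by $b_i \coloneqq \min\{1/x_i,1/\varepsilon\}$ for $i \leq N$ and $b_i \coloneqq 1/\varepsilon$ for $i > N$. Put
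$$B_k \coloneqq b_1 \cdots b_k, \qquad \delta \coloneqq \frac{1}{4N}, \qquad C \coloneqq 12N(16N)^N.$$
Let $\Lambda$ be the group of pairs $(t,w)$ with $t \in 12N\Z$ and $w \in tx + \Z^N$. We call $t$ the \textit{time} of the pair, and we call an index $i \leq N$ \textit{negative} for the pair if $w_i \leq -1/b_i$. We'll use two facts about $\Lambda$.
\begin{enumerate}
\item[(i)] If $0 < t < b_l/2$ for some $l$, and $|w_i| \leq \delta$ for all $i$, then $(t,w)$ has at least two negative indices. Every negative index $i$ satisfies $t \geq b_i/2$, and in particular $i < l$.
\item[(ii)] For any $T > 0$ and $a_1,\ldots,a_N \geq 1$, there are at least $T/(Ca_1 \cdots a_N)$ elements of $\Lambda$ with distinct times in $[0,T)$ whose pairwise differences satisfy $|w_i| \leq \delta/(2a_i)$ for all $i$.
\end{enumerate}
For (i), observe that $-\delta \leq w_i < 0$ forces $tx_i \geq 1/2$. Since $t < 1/(2\varepsilon)$, this means that $b_i = 1/x_i \leq 2t$. Now apply Lemma \ref{reduction}. Fact (ii) is the pigeonhole principle for the points $tx \in (\R/\Z)^N$, after dividing the $i$th circle into at most $16Na_i$ arcs of length at most $\delta/(2a_i)$. Whenever we use (ii), the unspecified $a_i$ are equal to $1$, and any specified for $i > N$ are ignored.

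Fix $k \geq 0$. Apply (ii) with $a_i = b_i$ for $i \leq k$ and $T = 2CB_k$. We obtain a difference with time in $(0,T)$ and no negative index $i \leq k$. By (i), its time is at least $b_{k+2}/2$. Thus
\begin{equation}
\label{firstinequality}
b_{k+2} \leq 4CB_k.
\end{equation}
The main estimate is
\begin{equation}
\label{secondinequality}
b_{k+3}\,b_{k+4} \leq 16C^2B_kB_{k+2}.
\end{equation}
If $b_{k+3} \leq 4CB_k$, this follows from \eqref{firstinequality} with $k+2$ in place of $k$. So assume that $b_{k+3} > 4CB_k$.

Apply (ii) with $a_i = b_i$ for $i \leq k$ and $T = b_{k+3}/2$. We get $J+1$ elements, where $J \geq b_{k+3}/(4CB_k) > 1$. Order them by time. By (i), both $k+1$ and $k+2$ are negative for every difference of consecutive elements. Hence the difference $(t,w)$ of the last and first elements satisfies
$$0 < t < \frac{b_{k+3}}{2}, \qquad w_{k+1} \leq -\frac{J}{b_{k+1}}, \qquad w_{k+2} \leq -\frac{J}{b_{k+2}},$$
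in addition to the bounds in (ii). In particular, $J \leq b_{k+2}$.

Apply (ii) once more, with $a_i = b_i$ for $i \leq k+1$, with $a_{k+2} = b_{k+2}/J$, and with $T = 2CB_{k+2}/J$. This yields a difference $(t',w')$ with $0 < t' < 2CB_{k+2}/J$. Suppose that $t' < b_{k+4}/2$. By (i), the negative indices of $(t',w')$ are $k+2$ and $k+3$, so $t' \geq b_{k+3}/2 > t$. Therefore (i) also applies to $(t'-t,w'-w)$, with $l = k+4$. However, $|w_i' - w_i| < 1/b_i$ for $i \leq k$, and $w_i' - w_i > 0$ for $i = k+1,k+2$. Only $k+3$ can be negative, which is a contradiction. We conclude that $b_{k+4} \leq 2t' \leq 4CB_{k+2}/J$, and \eqref{secondinequality} follows.

In terms of $E_j \coloneqq \log(4CB_{2j})$, inequality \eqref{secondinequality} for $k = 2j$ reads
$$E_{j+2} \leq 2E_{j+1} + E_j.$$
We have $E_0 = \log(4C)$, and $E_1 \leq 3\log(4C)$ by \eqref{firstinequality}. Hence $E_j \leq 3\log(4C)(1+\sqrt2)^j$. Taking $j = \lfloor N/2 \rfloor + 1$ gives
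$$\log(1/\varepsilon) = \log b_{2j} \leq E_j = O\big(n(\log n)(1+\sqrt2)^{n/2}\big).$$
Since $\vol(Z) \geq (\varepsilon/2)^n$, this finishes the proof.
\end{proof}

\section{Applications}
\label{applications}

In this section, we'll turn the weights of Theorem \ref{weights} into varieties. Setting two of the variables equal to $1$ gives a hypersurface which is only barely of general type.

\begin{theorem}
\label{gentype}
For every sufficiently large $n$, there is a nondegenerate toric hypersurface $Z$ of general type and dimension $n$ with $p_g(Z) > 0$ and
$$\log(1/\vol(Z)) \geq \mu^{n/2 - O(\log n)}.$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{weights} with $N = n+3$. Let $I' \coloneqq I \setminus \{i_1,i_2\}$ and $\varepsilon \coloneqq x_{i_1} + x_{i_2}$, so the weights indexed by $I'$ add up to $1-\varepsilon$. Consider the simplex
$$\Delta \coloneqq \Big\{z \in \R^{I'}_{\geq 0} : \sum_{i \in I'} x_iz_i \leq 1\Big\},$$
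and let $P$ be the convex hull of its lattice points. This polytope contains $0$ and every $e_i$ with $i \in I'$, so it has dimension $n+1$. Let $Z$ be a general hypersurface with Newton polytope $P$.

For nonzero $\nu \in \Z^{I'}$, put $L(\nu) \coloneqq \one \cdot \nu - \ord_P(\nu)$. If $\nu \geq 0$, then $L(\nu) = \one \cdot \nu \geq 1$. We claim that $L(\nu) \geq 2$ for all other $\nu$. Indeed, suppose that $L(\nu) \leq 1$. Extend $\nu$ by zero to $I$, and set $t \coloneqq -\ord_P(\nu)$. Every monomial of weight $1$ projects to a lattice point of $\Delta$, so Theorem \ref{weights}(3) applies and gives $\nu = v - t_0x$. At least one of $v_{i_1},v_{i_2}$ is zero, while $\nu_{i_1} = \nu_{i_2} = 0$. Hence $t_0 = 0$ and $\nu = v \geq 0$, as claimed.

Since $L$ is positive, $\one$ is an interior lattice point of $P$, and so $p_g(Z) > 0$. Take any $z \geq 0$ small enough that $\one - 2z$ and $\one + 2z$ lie in $P$. Then $|z \cdot \nu| \leq L(\nu)/2$ for all $\nu$. If $\nu \geq 0$, then $L(\nu) + z \cdot \nu \geq L(\nu) \geq 1$; otherwise, $L(\nu) + z \cdot \nu \geq L(\nu)/2 \geq 1$. This says that $\one + z \in F(P)$. Thus $\dim F(P) = n+1$, and $Z$ is of general type by Theorem \ref{batyrev}.

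Finally, every point of $F(P)$ lies in $\Delta$ and has all coordinates at least $1$, by \eqref{fine} for $\nu = e_i$. In other words, $F(P) \subset \one + \varepsilon\Delta$. By \eqref{volumeformula} and Theorem \ref{weights}(1),
\[
\vol(Z) \leq \varepsilon^n\MV(\Delta,\ldots,\Delta) = \frac{\varepsilon^n}{\prod_{i \in I'}x_i} \leq 2^{-(n-7)h}. \qedhere
\]
\end{proof}

Two other constants attached to smooth $n$-folds of general type are affected by these examples. Let $r_n$ be the least integer such that $|\ell K_X|$ is birational for all $\ell \geq r_n$ and all such $X$. Also, Chen and Jiang proved that there are Noether-type inequalities $\vol(X) \geq \alpha_n p_g(X) - \beta_n$ with $\alpha_n > 0$ \cite{CJ}. Doubly exponential bounds on $r_n$ and $\alpha_n$ were deduced from examples in \cite{ETW}, and Theorem \ref{gentype} improves them.

\begin{corollary}
For large $n$, both $\log r_n$ and $\log(1/\alpha_n)$ are at least $\mu^{n/2 - O(\log n)}$.
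\end{corollary}

\begin{proof}
If $|\ell K_X|$ is birational, then $\ell^n\vol(X) \geq 1$, which gives the first bound. For the second, let $X$ be a smooth projective model of the example of dimension $n-1$, and let $C_g$ be a curve of genus $g \geq 2$. Then $\vol(X \times C_g) = n(2g-2)\vol(X)$ and $p_g(X \times C_g) \geq g$. Letting $g \to \infty$ shows that $\alpha_n \leq 2n\vol(X)$.
\end{proof}

If we keep all of the variables, we obtain a Calabi--Yau hypersurface instead.

\begin{theorem}
\label{terminalcy}
Let $n$ be sufficiently large, and take $x$ and $d$ from Theorem \ref{weights} with $N = n+2$. A general hypersurface $Y$ of degree $d$ in the weighted projective space $\mathbb{P}(dx)$ is terminal and has $K_Y \sim 0$. The ample Weil divisor $\mathcal{O}_Y(1)$ satisfies
$$\log\big(1/\vol(\mathcal{O}_Y(1))\big) \geq \mu^{n/2 - O(\log n)}.$$
\end{theorem}

\begin{proof}
The integer vector $dx$ has a coordinate equal to $1$, and the torus of $\mathbb{P}(dx)$ has cocharacter lattice $\Z^I/\Z\,dx$. Let $P$ be the convex hull of the characters $u - \one$, where $u$ ranges over the monomials of weight $1$.

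Suppose that $\ord_P(\nu) \geq -1$. Applying Theorem \ref{weights}(3) with $t = -\min_u u \cdot \nu$ shows that $\nu$ is the class of $0$ or of some $e_i$. By Theorem \ref{weights}(2), $\ord_P(e_i) = -1$ for every $i$. It follows that $P$ has dimension $n+1$, that the classes of the $e_i$ are primitive, and that $0 \in F(P)$. Since these classes positively span, we have $F(P) = \{0\}$, and $S(P)$ consists exactly of the classes of the $e_i$.

The toric variety $V$ of Theorem \ref{batyrev} is therefore $\mathbb{P}(dx)$. No variable divides the equation of $Y$, so $Y$ is the closure of a nondegenerate toric hypersurface with Newton polytope $P$. Hence both $\mathbb{P}(dx)$ and $Y$ are terminal. In particular, $\mathbb{P}(dx)$ is smooth in codimension $2$. Thus $\mathcal{O}_Y(1)$ is an ample Weil divisor, and adjunction gives $K_Y \sim \mathcal{O}_Y(d - \sum_i dx_i) = \mathcal{O}_Y$. Since $d \geq 2^h$,
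\[
\vol(\mathcal{O}_Y(1)) = \frac{d}{\prod_{i \in I}(dx_i)} = \frac{1}{d^{n+1}\prod_{i \in I}x_i} \leq 2^{-(n-6)h}. \qedhere
\]
\end{proof}

\end{document}
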